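# Clearing Financial Networks in Time Polylogarithmic in the Number of Breakpoints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Besting, Hoefer and Huth compute the least clearing state of a network with $n$ banks, $m$ claims and $k$ linear pieces of payment functions in $O((n+k)(n^3+m))$ operations. We show that, after the input is read, $\mathrm{poly}(n)\log^2k$ operations suffice. This holds for the least and the greatest clearing state, with default costs. Hence exact clearing takes polynomial time even for black-box payment functions with exponentially many pieces. Without default costs, our number of query rounds is optimal up to a constant factor. For small $k$ we give an $O(n^{1.53}(n+k))$ algorithm, which takes $O(n^{2.53})$ operations for proportional payments. As a by-product, the recent $O(n^5)$ bound of Fan and Kim for ARRIVAL improves to $O(n^{4.53})$.

## 1. Introduction

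### 1.1 The model

We use the model of [BHH], which extends those of Eisenberg and Noe [EN] and Rogers and Veraart [RV]. There are $n$ banks and $m$ claims $uv$ with liabilities $\ell_{uv}$. Put $L_u=\sum_v\ell_{uv}$. Bank $v$ has external assets $x_v\ge0$ and default rates $\alpha_v,\beta_v\in[0,1]$.

The *payment functions* $p_{uv}:[0,\infty)\to[0,\ell_{uv}]$ are nondecreasing and satisfy $\sum_vp_{uv}(t)=\min\{t,L_u\}$. We set $p_{uv}(t)=0$ for $t<0$. A bank that receives payments totalling $z\ge 0$ has assets

$$\psi_v(z)=\begin{cases}x_v+z&\text{if }x_v+z\ge L_v,\\ \alpha_vx_v+\beta_vz&\text{otherwise.}\end{cases}$$

A *clearing state* is a vector $a$ with $a_v=\psi_v\big(\sum_up_{uv}(a_u)\big)$ for all $v$. By Tarski's theorem there is a least and a greatest one.

Let $D$ be the set of banks with $(\alpha_v,\beta_v)\ne(1,1)$, and let $d=|D|$. For piecewise-linear payments, $k\ge m$ is the total number of linear pieces of the functions $p_{uv}$ on $[0,L_u]$. We assume $k\ge2$.

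Running times count arithmetic operations and comparisons. All our algorithms are deterministic, and all numbers they compute have polynomial bit length.

### 1.2 Best previous results

**Clearing.** The main theorem of [BHH] computes the least clearing state in $O((n+k)(n^3+m))$ operations, and extends to default costs. The same paper computes the greatest state by a sequence of linear programs. I know of no later improvement. The greatest state for proportional payments is classically found by solving up to $n$ linear systems [EN, RV].

The bound of [BHH] is only pseudo-polynomial for *unit-ranking* rules [BHS], where a bank assigns each successive unit of money to one creditor. For general monotone rules, [BHH] suggest piecewise-linear approximation. At accuracy $\varepsilon$, their bound then grows linearly in $1/\varepsilon$.

**Routing.** Fan and Kim [FK] recently put ARRIVAL in P. For explicitly listed periodic routing rules of total length $\Lambda$, they use $O(n^4\Lambda)$ operations, which is $O(n^5)$ for ARRIVAL. They also solve *discounted* piecewise-linear flow equations with $K$ breakpoints in $O(n^3+n^2K)$ operations. Their main algorithm uses periodicity, and both results use a strict contraction, whose fixed point is unique.

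**General fixed-point algorithms.** Polynomial-time algorithms are now known for contractions in $\ell_p$ with $p$ even [DFZ] and in $\ell_\infty$ (OpenAI; see [F]). Clearing maps without default costs are nonexpansive in $\ell_1$. For that norm, the general result I know bounds only the number of queries [HLSW]. With default costs, clearing maps are discontinuous.

### 1.3 New results

**Theorem 1 (explicit input).** For piecewise-linear payments with default costs, the least and the greatest clearing state can be computed exactly within each of the following bounds:

- **(a)** $O\big(k+(d+1)\,n^2(n^{2.53}+nm)\log^2k\big)$, which is $O\big(k+(d+1)n^5\log^2k\big)$;
- **(b)** $O\big(n^{1.53}(n+k)\big)$;
- **(c)** $O(n^{2.53})$ if payments are proportional.

The term $k$ in (a) only pays for reading the input. The next theorem avoids it.

A *splitting tree* for bank $u$ is a binary tree of intervals with root $[0,L_u]$. Each internal node $[l,r]$ has children $[l,t]$ and $[t,r]$ with $l<t<r$. On each leaf, all functions $p_{uv}$ are affine. The tree is implicit: we can recognize leaves, and *splitting* an internal node reveals $t$ and the values $p_{uv}(t)$.

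**Theorem 2 (implicit input).** Suppose the banks have splitting trees of depths $h_u$, and let $H=\sum_uh_u$. The least and the greatest clearing state can each be computed exactly with at most $(d+1)H$ rounds of splits and

$$O\big((d+1)(H+1)^2(n^{2.53}+nm)\big)$$

further operations. Each round splits at most one node per bank.

A *query* $(u,t)$ returns the exact values $(p_{uv}(t))_v$. Let $L\ge2$ bound all $L_u$. Below, polynomial time includes polynomial dependence on the bit length of the data and of the query answers.

**Corollary 3.** Suppose the payment functions are accessible only by queries.

1. For unit-ranking rules, each extreme clearing state is computable exactly in time $\mathrm{poly}(n,\log L)$, using at most $(d+1)n\lceil\log_2L\rceil$ rounds of one query per bank.
2. If the functions are piecewise linear with unknown rational breakpoints of denominator at most a given $Q$, both states are computable exactly in time $\mathrm{poly}(n,\log L,\log Q)$.
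3. For arbitrary monotone payment functions and $\varepsilon\in(0,1)$, both states are computable exactly in time $\mathrm{poly}(n,\log(L/\varepsilon))$ for some payment functions $\bar p$ with $\sum_v|\bar p_{uv}(t)-p_{uv}(t)|\le\varepsilon$ for all $u,t$.

Part 3 bounds the error in the payment rules. It does not bound the distance to an exact clearing state.

**Theorem 4 (lower bound).** Let $g,h\ge1$ be integers. There is a family of unit-ranking networks with $n=2g+2$, $d=0$ and $L\le2^{h+1}(2gh+2)^g$ on which every deterministic algorithm needs $gh$ rounds of one query per bank, in the worst case, to find a clearing state.

For $h\ge g^2$ this is $\Omega(n\log L)$, matching Corollary 3(1).

**Corollary 5.** ARRIVAL can be solved in $O(n^{4.53})$ operations. More generally, consider periodic routing with total list length $\Lambda$ and $m$ distinct arcs between nonterminal vertices, where every vertex has a path to a terminal. The departure counts can be computed in $O\big(\Lambda+(n^{4.53}+n^3m)\log^2(2\Lambda/n)\big)$ operations.

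The fractional exponents come from fast matrix multiplication. Without it, all bounds hold with those exponents rounded up.

### 1.4 Method and credit

We replace each payment function by a coarse interpolation and solve the resulting network. Then, at every bank, we split the interval containing the solution. The solution may be far from the true one, but at least one of the split intervals contains the true value.

This progress principle is Fan and Kim's "missing period" lemma [FK], and it is reminiscent of Clarkson's algorithm [C]. We apply it to nested interpolations, which removes periodicity and gives the logarithmic dependence on $k$. We prove it for least fixed points without any contraction, using a locality property (Lemma 7).

The interpolated networks are solved by path following, in the tradition of Katzenelson [K] and Lemke [L]. Our version passes through singular matrices (the "flooding" steps of [BHH]) and through default events using only column updates. Those updates use the lazy inverse technique of Sankowski [S]; see also [vdB]. The outer loop for default costs follows [RV].

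## 2. Flow systems

Vector inequalities are coordinatewise, and $y\ll y'$ means strict inequality in every coordinate. A *flow system* is a map

$$\Phi(y)=c+\sum_uf_u(y_u),\qquad y\in\mathbb R^n.$$

Each $f_u=(f_{uv})_v:\mathbb R\to\mathbb R^n$ is piecewise linear with finitely many pieces, is constant on its unbounded pieces, and satisfies

$$f_u(t')-f_u(t)\ge0,\qquad \mathbf 1^{\mathsf T}\big(f_u(t')-f_u(t)\big)\le t'-t\qquad(t\le t').\tag{1}$$

Such a map is continuous, monotone and bounded. By the Knaster–Tarski theorem it has a least fixed point $\operatorname{lfp}\Phi$, and $\Phi(y)\le y$ implies $\operatorname{lfp}\Phi\le y$.

The *reflection* $y\mapsto-\Phi(-y)$ is also a flow system. Its least fixed point is the negative of the greatest fixed point of $\Phi$.

**Lemma 6 (comparison).** If $\Phi(y)-y\gg\Phi(y')-y'$, then $y\ll y'$. In particular, $\Phi(y)\gg y$ implies $y\ll\operatorname{lfp}\Phi$.

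*Proof.* Let $S=\{v:y_v\ge y'_v\}$. By (1), the sum $\sum_{v\in S}\big(f_{uv}(y_u)-f_{uv}(y'_u)\big)$ is at most $y_u-y'_u$ for $u\in S$, and at most $0$ for $u\notin S$. Summing over $u$ gives

$$\sum_{v\in S}(\Phi(y)-y)_v\le\sum_{v\in S}(\Phi(y')-y')_v.$$

This contradicts the hypothesis unless $S$ is empty. ∎

**Lemma 7 (locality).** Let $\Phi,\Psi$ be flow systems and $y^*=\operatorname{lfp}\Phi$. If they agree on a box $[y^*-\delta\mathbf 1,y^*]$ with $\delta>0$, then $\operatorname{lfp}\Psi=y^*$.

*Proof.* For $\varepsilon>0$, let $y^\varepsilon$ be a fixed point of the flow system $\Phi-\varepsilon\mathbf 1$. Then $\Phi(y^\varepsilon)-y^\varepsilon=\varepsilon\mathbf 1$. By Lemma 6, $y^\varepsilon\ll y^*$, and $y^\varepsilon$ increases as $\varepsilon\downarrow0$. The limit is a fixed point of $\Phi$ that is at most $y^*$, so it equals $y^*$.

For small $\varepsilon$, the point $y^\varepsilon$ therefore lies in the box, and $\Psi(y^\varepsilon)\gg y^\varepsilon$. Lemma 6 gives $y^\varepsilon\ll\operatorname{lfp}\Psi$, and so $y^*\le\operatorname{lfp}\Psi$. Since $\Psi(y^*)=y^*$, equality holds. ∎

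**Lemma 8 (default costs).** Each extreme clearing state can be found from the least fixed points of at most $d+1$ flow systems. Each system arises from the previous one by raising one function $f_u$ pointwise, and each bank is changed at most once.

*Proof.* For $T\subseteq D$, let $p^T_{uv}$ be the constant $\ell_{uv}$ if $u\in T$, and $p_{uv}$ otherwise. Then

$$\Phi^T(y)_v=\alpha_vx_v+\beta_v\sum_up^T_{uv}(y_u)$$

is a flow system that increases with $T$.

For the least state, start with $T=\emptyset$. Compute $y=\operatorname{lfp}\Phi^T$ and $z_v=\sum_up^T_{uv}(y_u)$. If some $v\in D\setminus T$ has $x_v+z_v\ge L_v$, add one such $v$ to $T$ and repeat. Otherwise output $a_v=\psi_v(z_v)$ for all $v$.

*The output is a clearing state.* The vectors $y$ and $z$ only increase, so at the end $T=\{v\in D:x_v+z_v\ge L_v\}$. For $u\in T$ we have $a_u\ge L_u$. For $u\notin T$ we have $a_u=y_u$. In both cases $p_{uv}(a_u)=p^T_{uv}(y_u)$, as required.

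*The output is least.* Let $a'$ be any clearing state, with incoming payments $z'$. Put $T'=\{v\in D:x_v+z'_v\ge L_v\}$ and $y'_v=\alpha_vx_v+\beta_vz'_v$. The same case distinction gives $p_{uv}(a'_u)=p^{T'}_{uv}(y'_u)$, so $\Phi^{T'}(y')=y'$.

Whenever $T\subseteq T'$, we have $\Phi^T(y')\le y'$, hence $y\le y'$ and $z\le z'$. The next bank added therefore lies in $T'$. By induction $z\le z'$ at the end, and $a\le a'$ because each $\psi_v$ is nondecreasing.

For the greatest state, start with $T=D$, use greatest fixed points, and remove one bank with $x_v+z_v<L_v$ at a time. The same proof applies with the inclusions and the comparisons of vectors reversed. After reflection, each removal raises one function. ∎

## 3. Solving an explicit flow system

**Lemma 9.** Let $M\ge0$ be an $n\times n$ matrix with column sums at most $1$. Suppose $B=I-M$ has rank at least $n-1$, and let $r\gg0$. Then

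$$N=\begin{pmatrix}B&-r\\ \mathbf 1^{\mathsf T}&1\end{pmatrix}$$

is nonsingular. The last column $(w,\sigma)$ of $N^{-1}$ has the following properties.

1. It is nonnegative and nonzero, and $Bw=\sigma r$.
2. We have $\sigma>0$ if and only if $B$ is nonsingular. In that case $w\gg0$.
3. If $w_u>0$, the columns of $B$ other than column $u$ are linearly independent.

*Proof.* The spectral radius of $M$ is at most $1$. By Perron–Frobenius it is an eigenvalue with nonnegative left and right eigenvectors.

If $B$ is nonsingular, the spectral radius is less than $1$, so $B^{-1}=\sum_{i\ge0}M^i\ge I$. The kernel of $[B\mid-r]$ is then spanned by $(B^{-1}r,1)\gg0$.

If $B$ is singular, there are nonzero $w',\pi\ge0$ with $Bw'=0$ and $\pi^{\mathsf T}B=0$. Since $\pi^{\mathsf T}r>0$, the vector $r$ is outside the range of $B$. Thus $[B\mid-r]$ has rank $n$, and its kernel is spanned by $(w',0)$.

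In both cases the spanning vector has positive coordinate sum. So $N$ is nonsingular, and $(w,\sigma)$ is that vector scaled to have sum $1$. This proves 1 and 2.

For 3, a dependence among the other columns would give a nonzero kernel vector with $u$-th coordinate $0$. No such vector exists when $w_u>0$. ∎

### 3.1 The sweep

A *state* consists of a point $y$, closed pieces $P_u\ni y_u$ of the functions $f_u$, a number $s>0$, and a vector $r\gg0$. Let column $u$ of $M$ be the slope of $f_u$ on $P_u$, and put $B=I-M$. We require

$$\Phi(y)-y=sr,\qquad \operatorname{rank}B\ge n-1.\tag{2}$$

By (1), Lemma 9 applies to every state.

Initially each $P_u$ is the leftmost piece. On these pieces $\Phi$ is a constant $c'$ and $B=I$. Take $r=\mathbf 1$ and $y=c'-s\mathbf 1$, with $s>0$ large enough that $y_u\in P_u$ for all $u$. Then repeat the following steps.

1. Obtain $(w,\sigma)$ from Lemma 9.
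2. Take the largest $\theta\ge0$ such that $s-\theta\sigma\ge0$ and $y_u+\theta w_u\in P_u$ for all $u$. Replace $(y,s)$ by $(y+\theta w,\,s-\theta\sigma)$.
3. If $s=0$, stop. Otherwise choose $u$ with $w_u>0$ and $y_u$ at the right end of $P_u$. Replace $P_u$ by the next piece. We call this a *pivot*.

**Lemma 10.** From any state, the sweep stops at $y=\operatorname{lfp}\Phi$ after at most one pivot per breakpoint. At the end, $B$ is nonsingular and no $y_u$ is the left endpoint of $P_u$.

*Proof.* Since $Bw=\sigma r$, the equation in (2) holds throughout step 2.

The step length is finite. This is clear if $\sigma>0$. If $\sigma=0$, then $w\ne0$ and $\Phi(y)\gg y$ throughout the move, so Lemma 6 bounds $y$ from above. Hence, if $s$ remains positive, a bank as in step 3 exists.

Lemma 9(3) shows that a pivot preserves the rank condition. Pieces only advance, so the sweep stops after at most one pivot per breakpoint.

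The last move lowers $s$ from a positive value to $0$, so $\theta>0$ and $\sigma>0$. Its endpoint is a fixed point. It is also a limit of points with $\Phi(y)\gg y$, so by Lemma 6 it is the least fixed point. Finally, $\sigma>0$ implies that $B$ is nonsingular and $w\gg0$. Thus every coordinate strictly increased inside its piece during the last move. ∎

Ties may be broken arbitrarily, and steps of length zero are allowed.

### 3.2 Restarting

Suppose the sweep has ended at $y^*$, and one function $f_u$ is replaced by $\tilde f_u\ge f_u$. We obtain a state for the new system as follows.

1. Replace $r$ by $\mathbf 1$ in $N$, and read off $B^{-1}\mathbf 1=w/\sigma$.
2. Take the largest $\varepsilon\le1$ such that $y=y^*-\varepsilon B^{-1}\mathbf 1$ lies in the current pieces. By Lemma 10, $\varepsilon>0$. The old system satisfies $\Phi(y)-y=\varepsilon\mathbf 1$.
3. Set $s=1$ and $r=\varepsilon\mathbf 1+\tilde f_u(y_u)-f_u(y_u)\gg0$. Let $P_u$ be a piece of $\tilde f_u$ containing $y_u$.

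Only one column of the nonsingular matrix $B$ changes, so (2) holds for the new system. A restart makes three column updates to $N$, and $N$ is nonsingular after each by Lemma 9. No other bank's piece moves.

### 3.3 Cost

We use one external algorithm: an $n\times\lceil n^{0.53}\rceil$ matrix can be multiplied by an $\lceil n^{0.53}\rceil\times n$ matrix in $O(n^{2.06})$ operations [LU].

**Lemma 11 (lazy updates, after [S]).** Let $W$ be a fixed matrix with $n+1$ rows and $O(n)$ columns, including all unit vectors. Suppose $Z=N^{-1}W$ is given initially. Then we can:

- return a column of $N^{-1}$ in $O(n^{1.53})$ operations;
- add a given combination $b$ of $j$ columns of $W$ to a column of $N$ in $O(n^{1.53}+nj)$ amortized operations, provided $N$ stays nonsingular.

*Proof.* Store $Z=Z_0+XY^{\mathsf T}$, where $X$ and $Y$ have at most $\lceil n^{0.53}\rceil$ columns. A row or column of $Z$ costs $O(n^{1.53})$ operations, and $N^{-1}b$ costs $O(n^{1.53}+nj)$. By the Sherman–Morrison formula, adding $b$ to column $i$ changes $Z$ to

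$$Z-\frac{(N^{-1}b)(e_i^{\mathsf T}Z)}{1+e_i^{\mathsf T}N^{-1}b}.$$

This appends one column to each of $X$ and $Y$. When they are full, add $XY^{\mathsf T}$ to $Z_0$ and empty them. That costs $O(n^{2.06})$ once per $\lceil n^{0.53}\rceil$ updates. ∎

Let $W$ contain the unit vectors and $(\mathbf 1,0)$. The initial $N$ differs from the identity by a matrix of rank two, so the initial $Z$ costs $O(n^2)$.

Suppose the functions $f_u$ have $K$ breakpoints in total, and the scalar functions $f_{uv}$ have $K'$ changes of slope in total. Given these changes in sorted order, a sweep costs

$$O(n^2+n^{1.53}K+nK').\tag{3}$$

**Proof of Theorem 1(b) and (c).** Merge the sorted breakpoints at each bank in $O(k\log n)$ operations. Apply Lemma 8, restarting between consecutive systems.

Each bank uses at most two functions, one of which is constant. So all sweeps together make $O(n+k)$ pivots and process $O(k)$ scalar slope changes. There are at most $n$ restarts. Each update in a restart is a multiple of $(\mathbf 1,0)$ plus a vector supported on the creditors of the bank changed in this restart or the previous one. The restarts therefore cost $O(n^{2.53}+nm+k)$ in total. Since $m\le k$, this proves (b).

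For proportional payments, also put the $n$ vectors $((\beta_v\ell_{uv})_v,0)$ into $W$. Each $f_u$ has at most two breakpoints. There are $O(n)$ updates, each a combination of $O(1)$ columns of $W$. This proves (c). ∎

**Bit lengths.** The endpoint of a sweep solves a nonsingular linear system determined by the current pieces. The restart data $\varepsilon,y,r$ are computed from those pieces and the input, so their size does not accumulate across restarts. At a pivot on $u$, the pair $(y,s)$ is the unique solution of the affine equations in (2) together with the equation fixing $y_u$ at its breakpoint.

By Cramer's rule, all these numbers have polynomial bit length. So do the entries of every $N^{-1}$, and hence of $Z_0$, $X$ and $Y$. Recursive matrix multiplication computes only linear and bilinear forms in these entries, with coefficients of $O(\log n)$ bits.

## 4. Skipping almost all breakpoints

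Let $\Phi$ be a flow system with $y^*=\operatorname{lfp}\Phi$. Suppose each $f_u$ has a splitting tree of depth $h_u$: it is affine on every leaf and constant on each side of the root interval.

For each $u$ we maintain a partition of $\mathbb R$ into *cells*. A tree node $[l,r]$ gives the cell $(l,r]$. Initially the cells are the root cell and the two unbounded intervals beside it. The unbounded cells count as leaves of depth $0$. Every cell is open on the left, which is what Lemma 7 requires.

Let $\bar f_u$ interpolate $f_u$ linearly on each bounded cell and equal $f_u$ on the unbounded cells. Replacing a function by its chord on an interval preserves (1). So $\bar\Phi(y)=c+\sum_u\bar f_u(y_u)$ is a flow system.

**Refinement algorithm.** Repeat the following steps.

1. Compute $q=\operatorname{lfp}\bar\Phi$ by a sweep. Let $C_u$ be the cell containing $q_u$.
2. If every $C_u$ is a leaf, return $q$.
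3. Otherwise split every $C_u$ that is not a leaf.

**Lemma 12.** In each iteration, either some non-leaf $C_u$ contains $y^*_u$, or all $C_u$ are leaves and $q=y^*$.

*Proof.* Suppose no non-leaf $C_u$ contains $y_u^*$. Let $g_u$ equal $\bar f_u$ on $C_u$ and $f_u$ elsewhere. Then $\Psi(y)=c+\sum_ug_u(y_u)$ is a flow system.

Each $C_u$ contains $q_u$ and is open on the left. Hence $\Psi$ agrees with $\bar\Phi$ on a box $[q-\delta\mathbf 1,q]$. Lemma 7 gives $\operatorname{lfp}\Psi=q$.

If $C_u$ is a leaf, then $g_u=f_u$ everywhere. Otherwise $y_u^*$ lies in a different cell. That cell is also open on the left, and $g_u=f_u$ on it. Hence $\Psi$ agrees with $\Phi$ on a box $[y^*-\delta'\mathbf 1,y^*]$. Lemma 7 gives $\operatorname{lfp}\Psi=y^*$.

Thus $q=y^*$. Every $C_u$ now contains $y_u^*$, so by our supposition every $C_u$ is a leaf. ∎

**Proof of Theorem 2.** By Lemma 12, the refinement algorithm returns $y^*$ when it stops. Consider the sum over $u$ of the depth of the current cell containing $y_u^*$. This sum starts at $0$ and never exceeds $H$. By Lemma 12, every execution of step 3 increases it. So there are at most $H$ rounds of splits and $H+1$ sweeps.

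Each $\bar f_u$ has at most $H+2$ breakpoints. In (3) we may therefore take $K\le n(H+2)$ and $K'\le m(H+2)$. Each sweep costs $O((H+1)(n^{2.53}+nm))$, which also covers building $\bar\Phi$.

The banks' trees are splitting trees for every system $\Phi^T$ in Lemma 8. Their mirror images serve for the reflected systems. The final cells are leaves, so the payments needed in Lemma 8 are known exactly. Solving its at most $d+1$ systems proves the theorem. ∎

**Proof of Theorem 1(a).** Tabulate every $p_{uv}$ at its own breakpoints in $O(k)$ operations. We define a splitting tree for each bank $u$.

Given an interval, let $b_v$ be the number of breakpoints of $p_{uv}$ in its interior, and put $b=\sum_vb_v$. If $b=0$, the interval is a leaf. Otherwise take a median interior breakpoint of each $p_{uv}$ with $b_v>0$. Split at a weighted median $t$ of these points, with weights $b_v$.

Counted with multiplicity, at least $b/4$ interior breakpoints are at most $t$, and at least $b/4$ are at least $t$. Each child thus has at most $3b/4$ interior breakpoints, so $H=O(n\log k)$. By binary search in the tables, a round of splits costs $O(m\log k)$. Theorem 2 gives the bound. ∎

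## 5. Consequences

**Proof of Corollary 3.** In each case we give splitting trees and apply Theorem 2.

1. Unit-ranking functions are affine between consecutive integers. Bisect at integers, with depth at most $\lceil\log_2L\rceil$.

2. Bisect until the length is at most $Q^{-2}$. The interior then contains at most one fraction of denominator at most $Q$. Continued fractions find it, or show that there is none, in polynomial time. Split there if it exists. The resulting intervals are leaves, and the depth is $O(\log(LQ))$.

3. Bisect until the length is at most $\varepsilon$, and define $\bar p$ by interpolating $p$ on these leaves. These are valid payment functions, and they agree with $p$ at every split point. For $t$ in a leaf $[l,r]$, both $p_{uv}(t)$ and $\bar p_{uv}(t)$ lie in $[p_{uv}(l),p_{uv}(r)]$. Summed over $v$, the lengths of these intervals equal $r-l\le\varepsilon$. ∎

**Proof of Corollary 5.** In periodic routing, each of $n$ nonterminal vertices $u$ has a cyclic list of $\lambda_u$ successors, and $\Lambda=\sum_u\lambda_u$. A token starts at a vertex $o$. Successive departures from $u$ follow its list. ARRIVAL is the case $\lambda_u=2$, after declaring the destination and all vertices that cannot reach it to be terminals.

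The walk reaches a terminal, since otherwise the vertices visited infinitely often would form a closed set without one. It never repeats a configuration, so it makes at most $U=n\prod_u\lambda_u$ moves.

Let $f_{uv}(t)$ count how many of the first $t$ departures from $u$ go to the nonterminal $v$. Interpolate between integers, and keep $f_u$ constant on each side of $[0,U]$. Then $\Phi(y)=e_o+\sum_uf_u(y_u)$ is a flow system. By induction, the departure counts after $i$ moves are $\Phi^i(0)$. All fixed points are nonnegative, so the final counts equal $\operatorname{lfp}\Phi$. They determine the terminal reached.

Run the refinement algorithm with all periods $(j\lambda_u,(j+1)\lambda_u]\subseteq(0,U]$ as the initial bounded cells, as in [FK]. Give each period an integer bisection tree. The bound on rounds is proved as before, with

$$H=\sum_u\lceil\log_2\lambda_u\rceil\le n\log_2(2\Lambda/n).$$

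The interpolant is affine across consecutive unsplit periods, so only split periods need to be stored. Each $\bar f_u$ has $O(H+1)$ pieces.

Binary search locates the period containing $q_u$ in $O(\log U)=O(H+\log n)$ steps. After $O(\Lambda)$ preprocessing, $f_{uv}$ is evaluated by binary search among the positions of $v$ in the list of $u$. The sweeps dominate these costs. The total is $O(\Lambda+(H+1)^2(n^{2.53}+nm))$. For ARRIVAL, $H=n$ and $m\le2n$. ∎

## 6. The lower bound

**Proof of Theorem 4.** A unit-ranking rule is a word whose $j$-th letter names the recipient of the $j$-th unit of money. We build $g$ binary searches such that the outcome of each determines where the next takes place.

*Construction.* Put $R=gh+1$ and $b_i=(2R)^{g+1-i}$. The banks are $u_1,\dots,u_{g+1}$, helpers $u'_1,\dots,u'_g$, and a sink $z$. Only $u_1$ has external assets, namely $b_1$. Banks $u_{g+1}$ and $z$ have no debts.

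For $i\le g$, the word of $u_i$ consists of $R^{i-1}$ *blocks*, numbered from $0$. Each block has $2^h$ *slots* of $2b_i$ letters. One slot in each block is *special*, and the others contain only the letter $u_i'$.

Each block also has a *label* $c\in\{0,\dots,R-1\}$. Put $\tau=(2c+1)b_{i+1}<b_i$. The special slot consists of $\tau$ letters $u_{i+1}$, then $b_i$ letters $z$, then $b_i-\tau$ letters $u_{i+1}$.

The helper $u_i'$ owes $u_i$ exactly what $u_i$ owes it, so it returns everything it receives. The liabilities do not depend on the labels or on the positions of the special slots. Each word has length at most $2^{h+1}(2R)^g$.

*The clearing state.* Suppose $u_i$ receives $(2j+1)b_i$ from sources other than its helper, where $0\le j<R^{i-1}$. This is less than its combined debt to $u_{i+1}$ and $z$. By conservation, it pays exactly this amount to those two banks. Its assets are therefore at the midpoint of the special slot of block $j$. If that block has label $c$, the payment to $u_{i+1}$ is

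$$jb_i+\tau=\big(2(jR+c)+1\big)b_{i+1}.$$

Thus the clearing state follows the blocks $j_1=0$ and $j_{i+1}=j_iR+c_i$, where $c_i$ is the label of block $j_i$ of $u_i$. The assets of $u_{g+1}$ are $2j_{g+1}+1$, which determines all of $c_1,\dots,c_g$.

*The adversary.* The answer to a query in a non-special slot depends only on whether the special slot of that block lies before or after it. For each block, the adversary keeps an interval of candidate special slots and always retains the larger side. Of $s$ candidates, at least $\lfloor s/2\rfloor$ survive a query. So the first $h$ queries to a block can be answered without restricting its label.

One block is *current*, initially block $0$ of $u_1$. At the end of a round in which a block receives its $h$-th query, the adversary fixes its special slot and its label. For a block that is not current, the label is arbitrary. For the current block $j$ of $u_i$ with $i<g$, the adversary chooses $c$ so that block $jR+c$ of $u_{i+1}$ has never been queried. That block becomes current. During the first $gh$ rounds such a $c$ exists, because $u_{i+1}$ has received fewer than $R$ queries.

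Each block is unqueried when it becomes current, and it stays current for at least $h$ rounds. After fewer than $gh$ rounds, the label of the current block is therefore still free. Two choices of this label give networks that agree with all answers and have different clearing states. ∎

Theorem 4 concerns rounds. It remains open whether the total of $O(n^2\log L)$ queries is optimal, and whether the factor $d+1$ in Theorem 2 can be removed.
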